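\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\renewcommand\epsilon{\varepsilon}
\newcommand\cC{{\mathcal C}}

\begin{document}
\title[Decoding of codes on hypergraphs]
{Decoding of codes on hypergraphs up to half the designed distance and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A code on a homogeneous $t$-partite hypergraph with local codes of relative distance $\delta_1$ has designed relative distance $\delta_1^{t/(t-1)}$. Barg, Mazumdar and Z\'emor (2008) decoded a fixed fraction of this distance and asked for an iterative algorithm that reaches one half. We give such an algorithm for every $t\ge2$. It is deterministic and runs in linear time, and for general local codes the fraction one half cannot be increased.

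We then turn to their ensemble of codes with a fixed hypergraph and random local codes, which attains the Gilbert--Varshamov bound in an interval of rates. If each edge is replaced by a large constant number of parallel copies, almost all of these codes can be decoded in linear time beyond the full designed distance, up to a fraction of the actual minimum distance that depends only on $t$. For $t=3$ and rate $1/2$, the proportion of correctable errors rises from $0.00065$ to $0.0019$ with the first algorithm and to $0.021$ with the second.
\end{abstract}
\maketitle

\section{Introduction}
A code on a graph or a hypergraph is assembled from many short local codes, and is decoded by letting the local decoders exchange their decisions. There are two benchmarks for such a procedure. One is the designed distance, which follows from the distance of the local codes and the expansion of the graph. The other is the actual minimum distance, which can be far greater.

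Bilu and Hoory \cite{BH} constructed codes on $t$-partite hypergraphs with designed relative distance close to $\delta_1^{t/(t-1)}$, where $\delta_1$ is the relative distance of the local codes. Barg, Mazumdar and Z\'emor \cite{BMZ} showed that with random local codes this construction attains the Gilbert--Varshamov (GV) bound in an interval of rates. They also gave a decoder that corrects a fixed fraction of the designed distance, namely $1/5.94$ for $t=3$ and $1/6.46$ for $t=4$. Their paper ends with the problem of reaching one half by an iterative procedure of reasonable complexity.

Theorem~\ref{thm:half} solves this problem for all $t$. Our decoder stores a single estimate of the codeword. It is linear in the code length and, given decoders for the local codes, polynomial in all the other parameters. Proposition~\ref{prop:upper} shows that its radius is asymptotically the largest that can be guaranteed in terms of $\delta_1$ and $t$.

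For random local codes we go further. Theorem~\ref{thm:random} gives a linear-time decoder whose relative radius at rate $R$ approaches $\theta_t((1-R)/t)$. Here $\theta_t$ is the function (\ref{eq:theta}), and $\theta_t(1-R)$ is the estimate of the ensemble distance found in \cite{BMZ}. This radius exceeds the full designed distance at every rate, by a factor that is unbounded as $R\to1$. The result appears to be new for bipartite graphs as well. It requires parallel edges, its constants are large, and it does not reach half of the actual distance.

\subsection{Codes on bipartite graphs}
For $t=2$ the codes in question are those of Sipser and Spielman \cite{SS}, with designed relative distance about $\delta_1^2$. Z\'emor \cite{Z} decoded them up to a quarter of this value. Skachek and Roth \cite{SR} reached one half using Forney's generalized minimum distance decoding \cite{F}; see also \cite{BZ05}. List decoding up to the Johnson bound is due to Jeronimo, Srivastava and Tulsiani \cite{JST}. Srivastava and Tulsiani \cite{ST} list decode in randomized near-linear time up to $\delta_1$ times the list decoding radius of the local code. For local codes on the GV bound this is about $\delta_1^2$.

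\subsection{Codes on hypergraphs}
We follow the notation of \cite{BMZ}. The hypergraph $H=(V,E)$ has $t\ge2$ parts $V_1,\dots,V_t$ of size $m$. Each edge has one vertex in each part, and parallel edges are allowed. The set $E(v)$ of edges at a vertex $v$ has size $n$, so $N=|E|=mn$. For $c\in\{0,1\}^E$ let $c(v)$ be its restriction to $E(v)$. Given binary linear codes $A_v$ of length $n$, put
$$
C=C(H,\{A_v\})=\{c\in\{0,1\}^E:\ c(v)\in A_v\text{ for all }v\in V\}.
$$
If each $A_v$ is defined by $rn$ parity checks, the rate of $C$ is at least $R=1-tr$. We think of $n$ as fixed and $m$ as growing, and measure time on a random access machine. Logarithms are binary, $h$ is the binary entropy function, and $h^{-1}$ takes values in $[0,1/2]$.

\begin{definition}[\cite{BH}]
$H$ is $\epsilon$-homogeneous if for all sets $D_i\subseteq V_i$ of sizes $\alpha_im$, the number of edges that meet every $D_i$ is at most
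\begin{equation}\label{eq:hom}
\Big(\prod_{i=1}^t\alpha_i+\epsilon\min_{i<j}\sqrt{\alpha_i\alpha_j}\Big)N .
\end{equation}
\end{definition}

Explicit families of constant degree exist for every $\epsilon>0$ \cite{BH}. Throughout the paper $H$ is $\epsilon$-homogeneous. Taking $D_l=V_l$ for $l\ne i,j$, we see that the number of edges that meet both $D_i$ and $D_j$ is at most
\begin{equation}\label{eq:pair}
(\alpha_i\alpha_j+\epsilon\sqrt{\alpha_i\alpha_j})N .
\end{equation}
We also need a weighted form of (\ref{eq:hom}).

\begin{lemma}\label{lem:mix}
Let $\psi:V\to[0,1]$ have average $\psi_i$ on $V_i$, and let $P=\prod_i\psi_i$. Then
$$
\frac1N\sum_{e\in E}\prod_{v\in e}\psi(v)\le P+\epsilon\min_{i<j}\sqrt{\psi_i\psi_j}\le P+\epsilon P^{1/t}.
$$
\end{lemma}
\begin{proof}
Put each $v\in V_i$ in $D_i$ independently with probability $\psi(v)$, and average (\ref{eq:hom}) using $\mathbb E\sqrt{\alpha_i\alpha_j}\le\sqrt{\psi_i\psi_j}$. For the second inequality, the geometric mean of the two smallest $\psi_i$ is at most that of all of them.
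\end{proof}

Let $E[S]$ be the set of edges with all $t$ vertices in $S\subseteq V$. If $|S|=\sigma tm$, the lemma and the AM--GM inequality give
\begin{equation}\label{eq:span}
|E[S]|\le(\sigma^t+\epsilon\sigma)N,\qquad\text{that is,}\qquad t|E[S]|\le(\sigma^{t-1}+\epsilon)\,n|S| .
\end{equation}
Suppose that all the local codes have distance at least $d_1=\delta_1n$, where $\delta_1>\epsilon$. A nonzero codeword $c$ is supported on $E[S]$ for $S=\{v:c(v)\neq0\}$, and its weight is at least $d_1|S|/t$. Hence
\begin{equation}\label{eq:designed}
\sigma\ge(\delta_1-\epsilon)^{1/(t-1)},\qquad d(C)\ge\delta_1(\delta_1-\epsilon)^{1/(t-1)}N .
\end{equation}
This is the designed distance.

Since \cite{BMZ}, Barg and Mazumdar \cite{BM} have analyzed a variant of its decoder on random hypergraphs. Zhou and Guo \cite{ZG} decode general Tanner codes under a vertex expansion hypothesis, letting each local decoder cast a vote weighted by its reliability. Their analysis needs the vertices that see errors to see fewer than $d_1/2$ of them on average. This can fail below half the designed distance.

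\section{Minimum distance}
\subsection{Arbitrary local codes}
The following upper bounds show how much can be asked of a decoder.

\begin{proposition}\label{prop:upper}
{\rm(a)} Let $\delta_1=(j/q)^{t-1}$ for integers $0<j<q$, and let $\epsilon>0$. There are arbitrarily large $\epsilon$-homogeneous hypergraphs of a fixed degree $n$ with the following property. If all vertices carry the same linear code $A$ of distance exactly $\delta_1n$, with its coordinates suitably ordered, then $d(C)\le\delta_1^{t/(t-1)}N$.

{\rm(b)} If each $A_v$ is defined by $rn$ checks and $0<R=1-tr<1$, then $d(C)\le(1-R)^{t/(t-1)}N+n+1$.
\end{proposition}
\begin{proof}
(a) Start with any $\epsilon$-homogeneous hypergraph. Replace each vertex $v$ with $q$ vertices $(v,l)$, $1\le l\le q$, and each edge $\{v_1,\dots,v_t\}$ with the $q^t$ edges $\{(v_1,l_1),\dots,(v_t,l_t)\}$. The result is $\epsilon$-homogeneous by the first inequality of Lemma~\ref{lem:mix}. There are $(j/q)^tN$ edges with all $l_i\le j$, and each vertex lies on either $0$ or $\delta_1n$ of them. List these edges first, and order the coordinates of $A$ so that the first $\delta_1n$ form the support of a codeword. The indicator of these edges then belongs to $C$.

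(b) Let $\sigma m$ be the least integer greater than $(1-R)^{1/(t-1)}m$. By averaging, some set $S$ with $\sigma m$ vertices in each part has $|E[S]|\ge\sigma^tN>(1-R)\sigma N$. The vertices of $S$ impose $(1-R)\sigma N$ checks, so any $(1-R)\sigma N+1$ edges of $E[S]$ support a nonzero codeword.
\end{proof}

\subsection{Ensemble $\cC_3^*(t,H)$}
Fix $0<r<1/t$ and $0<\delta_1<h^{-1}(r)$, put $R=1-tr$, and let $rn$ be an integer. In the ensemble $\cC_3(t,H)$ of \cite{BMZ}, the codes $A_v$ are the kernels of independent uniformly random $rn\times n$ binary matrices. An edge then escapes all checks with probability $2^{-trn}$, so some expurgation is necessary when $n$ is fixed and $m\to\infty$. We denote by $\cC_3^*(t,H)$ the same ensemble with each $A_v$ conditioned to have distance at least $\delta_1n$.

At a given vertex this condition fails with probability at most $2^{(h(\delta_1)-r)n}$. We take $n$ large enough to make this at most $1/2$. Suppose that a linearly independent set of vectors is prescribed at each vertex, with $M$ vectors in all. Then in $\cC_3^*(t,H)$
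\begin{equation}\label{eq:prob}
\Pr[\text{each of the $M$ vectors lies in its local code}]\le2^{tm-rnM}.
\end{equation}

Both the distance and our decoding radius are expressed through the function
\begin{equation}\label{eq:theta}
\theta_t(s)=\min_{s^{1/(t-1)}\le\sigma\le1}\ \sigma^t\,h^{-1}\Big(\frac s{\sigma^{t-1}}\Big),\qquad0<s<1 .
\end{equation}
To evaluate it, substitute $s/\sigma^{t-1}=h(p)$. We must then minimize $p\,(s/h(p))^{t/(t-1)}$ over $h^{-1}(s)\le p\le1/2$. The derivative has the sign of the convex function $-t\log(1-p)-h(p)$, which passes from negative to positive at a single point $p_t\in(0,1/2)$. With $K_t=p_t/h(p_t)^{t/(t-1)}$ we obtain
\begin{equation}\label{eq:closed}
\theta_t(s)=\begin{cases}K_t\,s^{t/(t-1)}&\text{if }s\le h(p_t),\\ h^{-1}(s)&\text{if }s\ge h(p_t),\end{cases}
\end{equation}
and $\theta_t(s)\ge K_ts^{t/(t-1)}$ in both cases. Since $h^{-1}$ is convex and vanishes at $0$, (\ref{eq:theta}) also gives
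\begin{equation}\label{eq:compare}
\theta_t(tr)\ge t\,\theta_t(r),\qquad\theta_t(r)\ge r^{1/(t-1)}h^{-1}(r)>h^{-1}(r)^{t/(t-1)} .
\end{equation}

For $\ell,j\ge0$ put
$$
L(\ell,j)=\ell\,h(\min\{j/\ell,1/2\}),\qquad L(0,j)=0 .
$$
A Hamming ball of radius $j$ in $\{0,1\}^\ell$ has at most $2^{L(\ell,j)}$ points. The function $L$ is continuous, nondecreasing in each argument, and at most $\ell$. It is concave and homogeneous of degree one, and therefore superadditive.

\begin{lemma}\label{lem:entropy}
Let $0<\rho<\theta_t(s)$. There is $\eta=\eta(t,s,\rho)\in(0,s/2]$ such that if $\epsilon\le\eta$, then every $S\subseteq V$ satisfies
$$
t\,L(|E[S]|,\rho N)\le(s-2\eta)\,n|S| .
$$
\end{lemma}
\begin{proof}
Let $|S|=\sigma tm>0$. By (\ref{eq:span}), the left-hand side is at most $n|S|\Lambda(\sigma,\epsilon)$, where $\Lambda(\sigma,\epsilon)=L(\sigma^{t-1}+\epsilon,\rho/\sigma)$. For $\sigma\le\rho$ and $\epsilon\le1$ we have $\Lambda=\sigma^{t-1}+\epsilon$, so $\Lambda$ extends continuously to $[0,1]^2$. By compactness it suffices to check that $\Lambda(\sigma,0)<s$ for all $\sigma\in[0,1]$. If $\sigma^{t-1}<s$, this follows from $L(\ell,j)\le\ell$. Otherwise it follows from $\rho/\sigma^t<h^{-1}(s/\sigma^{t-1})$.
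\end{proof}

The next statement is the distance estimate that results from \cite[Theorem 7]{BMZ}. We include a proof because we need it for the expurgated ensemble with $n$ fixed.

\begin{proposition}\label{prop:dist}
Let $0<\omega<\theta_t(1-R)$. If $\epsilon$ is small enough and $n$ is large enough in terms of $t,r,\delta_1,\omega$, then a code from $\cC_3^*(t,H)$ has distance greater than $\omega N$ with probability at least $1-2^{-m-1}$.
\end{proposition}
\begin{proof}
Let $\eta=\eta(t,tr,\omega)$ and $\epsilon\le\min\{\eta,\delta_1/2\}$. By (\ref{eq:designed}), the set $S$ of vertices at which a nonzero codeword does not vanish has size at least $\sigma_0tm$, where $\sigma_0=(\delta_1/2)^{1/(t-1)}$. Fix a set $S$ of at least this size. By Lemma~\ref{lem:entropy}, at most $2^{rn|S|-2\eta\sigma_0N}$ vectors of weight at most $\omega N$ are nonzero exactly at the vertices of $S$. By (\ref{eq:prob}), each is a codeword with probability at most $2^{tm-rn|S|}$. Summing over $S$ gives $2^{2tm-2\eta\sigma_0N}$, which is at most $2^{-m-1}$ for large $n$.
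\end{proof}

For $t=2,3,4$ we find $K_t\approx0.380,\ 0.311,\ 0.265$. The second case of (\ref{eq:closed}) gives the GV distance for $R\le0.202,\ 0.507,\ 0.737$, in agreement with \cite{BMZ}.

\section{Decoding}
\subsection{Arbitrary local codes}
Let all the local codes have distance at least $d_1=\delta_1n$. We may assume that $d_1$ is an integer.

The difficulty for $t>2$ is that an edge receives several opinions about its bit, and a majority of them can be wrong. We therefore take no vote. When two vertices disagree about an edge, we lower the confidence of both by the same amount. At least one of them is wrong, so nothing is lost if an error is counted as two erasures. This is the subtraction rule of Bar-Yehuda and Even \cite{BE} for weighted vertex cover. Once no disagreement remains, a single correct vertex of positive confidence makes the edge correct.

Fix an integer $Q\ge1$. On each edge the decoder keeps a bit $z_e$ and a \emph{doubt} $b_e\in\{0,1/Q,\dots,1\}$. Initially $z_e$ is the received bit and $b_e=0$; on an erased edge $z_e$ is arbitrary and $b_e=1$. For a vector $a$ define
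$$
g_e(a)=\begin{cases}b_e&\text{if }a_e=z_e,\\2-b_e&\text{if }a_e\ne z_e,\end{cases}
\qquad\qquad \Delta_v(a)=\sum_{e\in E(v)}g_e(a).
$$
If $a_e\neq a'_e$, then $g_e(a)+g_e(a')=2$. Hence
\begin{equation}\label{eq:forney}
\Delta_v(a)+\Delta_v(a')\ge2d_1\qquad\text{for distinct }a,a'\in A_v,
\end{equation}
and at most one $a\in A_v$ has $\Delta_v(a)<d_1$. Forney's method \cite{F} finds it with $Q$ calls to an errors-and-erasures decoder of $A_v$. In the $j$th call we erase the edges with $b_e\ge j/Q$. The number of erasures plus twice the number of errors relative to $a$, averaged over $j=1,\dots,Q$, equals $\Delta_v(a)$. It is therefore less than $d_1$ in some call.

Call $v$ \emph{inactive} if $z(v)\in A_v$ and $b_e=0$ for all $e\in E(v)$, and \emph{active} otherwise.

\medskip\noindent{\bf Algorithm I.} Repeat the following three steps until no vertex is active, and then output $z$.
\begin{enumerate}
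\item \emph{Local decoding.} At each vertex $v$ look for $a\in A_v$ with $\Delta_v(a)<d_1$. If it exists, set $a_v=a$ and give $v$ the \emph{confidence} $w_v=1-\Delta_v(a)/d_1$. Otherwise set $a_v=0$ and $w_v=0$.
\item \emph{Cancellation.} Visit the edges in any order. While the current edge has two vertices $u,v$ of positive confidence such that $a_u$ and $a_v$ differ on it, subtract $\min\{w_u,w_v\}$ from both $w_u$ and $w_v$.
\item \emph{Update.} On each edge $e$, let $z_e$ be the bit on which its vertices of positive confidence agree, keeping the old bit if there are none. Let $b_e$ be $\prod_{v\in e}(1-w_v)$, rounded down to a multiple of $1/Q$.
\end{enumerate}
Each subtraction makes a confidence zero, so there are fewer than $t$ subtractions per edge. Confidences only decrease in Step 2, so one pass removes all disagreements and Step 3 is well defined.

Let $c$ be the transmitted codeword. We measure progress by
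$$
G=\sum_{e\in E}g_e(c),
$$
which initially equals the number of erasures plus twice the number of errors. Call $v$ \emph{correct} if $a_v=c(v)$ and \emph{wrong} otherwise. Put $f_v=1-w_v$ for correct vertices and $f_v=1+w_v$ for wrong ones. In the next two lemmas, $G$ is the value at the start of an iteration and $\phi=G/(\delta_1N)$.

\begin{lemma}\label{lem:vertex}
After Step 2, the average of $f_v$ over $V$ is at most $\phi$.
\end{lemma}
\begin{proof}
After Step 1 we have $f_v\le\Delta_v(c)/d_1$. This holds with equality if $c(v)$ was found. It follows from (\ref{eq:forney}) if another word was found. If no word was found, then $f_v=1$ and $\Delta_v(c)\ge d_1$. Thus $\sum_vf_v\le tG/d_1=tm\phi$.

When an amount $\mu$ is subtracted from $w_u$ and $w_v$, one of the two vertices is wrong, and its value of $f$ falls by $\mu$. The other value rises by at most $\mu$. So the sum does not increase in Step 2.
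\end{proof}

\begin{lemma}\label{lem:edge}
After Step 3, the new value of $G$ is at most $(1+1/Q)(\phi^t+t\epsilon\phi)N$.
\end{lemma}
\begin{proof}
Take the values $w_v,f_v$ after Step 2. Write $f_v=f'_v+f''_v$, where $f'_v=\min\{f_v,1\}$, so that both terms lie in $[0,1]$. We claim that after Step 3
\begin{equation}\label{eq:edge}
g_e(c)\le\Big(1+\frac1Q\Big)\Big(\prod_{v\in e}f'_v+\sum_{u\in e}f''_u\prod_{v\in e\setminus\{u\}}f'_v\Big).
\end{equation}
Let $\pi=\prod_{v\in e}(1-w_v)$. If $z_e=c_e$, then $g_e(c)\le\pi\le\prod_{v\in e}f'_v$. If $z_e\ne c_e$, then every vertex of $e$ is wrong or has confidence zero. In this case $f'_v=1$ and $f''_v=w_v$ for all $v\in e$, and
$$
g_e(c)\le2-\pi+\frac1Q\le\Big(1+\frac1Q\Big)(2-\pi)\le\Big(1+\frac1Q\Big)\Big(1+\sum_{v\in e}w_v\Big).
$$
This proves (\ref{eq:edge}).

Let $\phi'_i,\phi''_i$ be the averages of $f',f''$ over $V_i$. Put $P_0=\prod_j\phi'_j$ and $P_i=\phi''_i\prod_{j\ne i}\phi'_j$ for $1\le i\le t$. These are distinct terms in the expansion of $\prod_j(\phi'_j+\phi''_j)$. By the AM--GM inequality and Lemma~\ref{lem:vertex},
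$$
\sum_{i=0}^tP_i\le\prod_{j=1}^t(\phi'_j+\phi''_j)\le\phi^t .
$$
By concavity, $\sum_{i=0}^tP_i^{1/t}\le(t+1)^{1-1/t}\phi\le t\phi$. Now sum (\ref{eq:edge}) over the edges and apply Lemma~\ref{lem:mix} to each of the $t+1$ products.
\end{proof}

\begin{theorem}\label{thm:half}
Let $t\ge2$, let $H$ be $\epsilon$-homogeneous, and let the local codes have distance at least $\delta_1n$. Let $0<\alpha<1$ satisfy $t\epsilon<(1-\alpha)\delta_1$. Algorithm I with $Q=\lceil2/\alpha\rceil$ corrects every pattern of $\tau$ errors and $\nu$ erasures such that
\begin{equation}\label{eq:radius}
2\tau+\nu\le\delta_1\big((1-\alpha)\delta_1-t\epsilon\big)^{1/(t-1)}N .
\end{equation}
It stops after $O(\alpha^{-1}\log(N/\alpha))$ iterations. The total number of operations and of calls to local errors-and-erasures decoders is $N\cdot\mathrm{poly}(t,n,1/\alpha)$.
\end{theorem}
\begin{proof}
Suppose that $G$ is at most the right-hand side of (\ref{eq:radius}), as it is initially. Then $\phi^{t-1}+t\epsilon\le(1-\alpha)\delta_1$, and by Lemma~\ref{lem:edge} the next value of $G$ is at most
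\begin{equation}\label{eq:contract}
(1+\alpha/2)(1-\alpha)\,G\le(1-\alpha/2)\,G .
\end{equation}
By induction this holds in every iteration. Since $G$ is a multiple of $1/Q$ and starts at most at $N$, it vanishes after the stated number of iterations. At that point $z=c$ and no vertex is active. Conversely, if no vertex is active, another iteration would change nothing, and (\ref{eq:contract}) forces $G=0$. So the output is $c$.

For the running time we keep a list of the active vertices, as in \cite{SS}. An inactive vertex has $a_v=z(v)$ and $w_v=1$ after Step 1, and need not be decoded. Two inactive vertices never disagree, so Step 2 concerns only the edges at active vertices. Step 3 does not change an edge that contains an inactive vertex whose confidence is still $1$. Thus an iteration, including the update of the list, takes place within distance three of the active vertices. All confidences are multiples of $1/(Qd_1)$, so the cost is $\mathrm{poly}(t,n,Q)$ per active vertex. Each active vertex lies on an edge with $g_e(c)\ge1/Q$, so there are at most $tQG$ of them. By (\ref{eq:contract}), their total number over all iterations is at most $2tQN/\alpha$.
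\end{proof}

As $\alpha,\epsilon\to0$, the proportion of correctable errors tends to $\frac12\delta_1^{t/(t-1)}$. By Proposition~\ref{prop:upper}(a), no decoder can guarantee a constant greater than $1/2$ here. For fixed $\epsilon$ and $\alpha\to0$, the bound (\ref{eq:radius}) differs from (\ref{eq:designed}) only in having $t\epsilon$ in place of $\epsilon$.

\subsection{Ensemble $\cC_3^*(t,H)$}
Say that $H$ has \emph{multiplicity} $B$ if its edges are partitioned into \emph{bundles} of $B$ parallel edges. Replacing each edge of a hypergraph with $B$ copies, as is done for bipartite graphs in \cite{BZ02}, preserves $\epsilon$-homogeneity.

\begin{theorem}\label{thm:random}
Let $t\ge2$, $0<R<1$, $r=(1-R)/t$, $0<\delta_1<h^{-1}(r)$ and $0<\alpha<1$. There are $\epsilon>0$ and $B_0$ such that the following holds for every $\epsilon$-homogeneous hypergraph $H$ of multiplicity $B\ge B_0$. With probability at least $1-2^{-m}$, a code from $\cC_3^*(t,H)$ has distance greater than $(1-\alpha)\theta_t(1-R)N$, and the deterministic Algorithm II below corrects every pattern of at most
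$$
(1-\alpha)\,\theta_t\Big(\frac{1-R}t\Big)N
$$
errors. The running time is $O(N)$, with a constant independent of $m$.
\end{theorem}

The idea is as follows. A vertex that knows most of its bits from its neighbors can spend all $rn$ checks on the remaining ones. It does not know which neighbors to believe, but when bundles are large it can afford to try every possibility. False local codewords will be found and passed on along with the true ones. We make no attempt to detect them, and show instead that no received vector can produce many of them.

We first fix the constants. Let $\rho=(1-\alpha)\theta_t(r)$, and let $\eta=\eta(t,r,\rho)$ be given by Lemma~\ref{lem:entropy}. Put
\begin{gather*}
\zeta=\delta_1(\delta_1/4)^{1/(t-1)},\qquad\xi=\min\Big\{\frac\zeta4,\frac r{10t}\Big\},\qquad k=\Big\lceil\frac4{\eta^2\xi}\Big\rceil,\\
\beta=2^{-k-3}\zeta,\qquad\gamma=\zeta\beta^2/4 .
\end{gather*}
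We require
$$
\epsilon\le\min\Big\{\eta,\ \xi,\ \frac{\delta_1}{4t},\ \frac{\zeta\beta}4\Big\},\qquad
B_0\ge\max\Big\{\frac{2(k+\log t)}\eta,\ t\log(2k+2)+2\Big\}.
$$
We also take $\epsilon$ small enough and $B_0$ large enough for Proposition~\ref{prop:dist} to apply with $\omega=(1-\alpha)\theta_t(1-R)$; note that $n\ge B$. By Theorem~\ref{thm:half}, Algorithm I with $Q=4$ corrects any $\zeta N$ erasures in time $O(N)$.

Let $y$ be the received vector. Each vertex keeps a subspace $W_v\subseteq A_v$, initially $\{0\}$, and is called \emph{full} when $\dim W_v=k$. Let $a\in\{0,1\}^{E(v)}$. A bundle at $v$ is \emph{confirmed} for $a$ if it has a vertex $u\neq v$ such that some vector of $W_u$ agrees with $a$ on the whole bundle. Let $J$ be the union of the unconfirmed bundles at $v$, and let $j$ be the number of edges of $J$ on which $a$ differs from $y$. We call $a$ \emph{admissible} if
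$$
L(|J|,j)\le(r-\eta)n .
$$

\medskip\noindent{\bf Algorithm II.}
\begin{enumerate}
\item \emph{Growth.} While some vertex $v$ is not full and has an admissible vector $a\in A_v\setminus W_v$, \emph{insert} $a$, that is, replace $W_v$ with the span of $W_v$ and $a$.
\item \emph{Erasure.} Let $F$ be the set of full vertices. Start with $T=F$. While some vertex outside $T$ has at least $rn/4$ edges that meet $T$, add it to $T$.
\item \emph{Assembly.} For each $v\in(V_1\cup V_2)\setminus T$ split $E(v)$ into \emph{cells}, putting $e,e'$ in the same cell when $a_e=a_{e'}$ for all $a\in W_v$. The cells generate an equivalence relation on $E$. Call a class \emph{large} if it has at least $\gamma N$ edges. For each way of assigning one bit to each large class, erase all the other edges and run Algorithm I for the time needed to correct $\zeta N$ erasures. Output a resulting codeword that is within distance $\rho N$ of $y$.
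\end{enumerate}
Step 2 is modeled on Viderman's method of turning errors into erasures \cite{V}. Step 3 and Lemma~\ref{lem:classes} follow the equivalence class method of Hemenway and Wootters \cite{HW} and of Ron-Zewi, Wootters and Z\'emor \cite{RWZ}. The new part is Step 1. To analyze it, we apply the count of linearly independent codewords due to Zyablov and Pinsker \cite{ZP} to an entire execution at once.

\begin{lemma}\label{lem:count}
With probability at least $1-2^{-m-1}$, for every $y\in\{0,1\}^E$ Step 1 makes fewer than $4m/\eta$ insertions. In this case $|F|\le\eta\xi m$.
\end{lemma}
\begin{proof}
Let $M=\lceil4m/\eta\rceil$, and consider an execution stopped after its $M$th insertion. Let $a_{v,1},\dots,a_{v,k_v}$ be the vectors inserted at $v$, in order. They are linearly independent, $k_v\le k$, and $\sum_vk_v=M$.

Describe each inserted vector $a$ as follows. For each bundle at its vertex, either state that the bundle was unconfirmed at the time of insertion, or name a confirming vertex $u$. In the latter case also give the coefficients of the confirming vector in the basis $a_{u,1},a_{u,2},\dots$, padded with zeros to length $k$. Finally, give the restriction of $a+y$ to $J$. There are at most $1+(t-1)2^k\le t2^k$ choices for each bundle. These choices determine $J$, and admissibility then leaves at most $2^{(r-\eta)n}$ choices for the restriction. So the description belongs to a fixed set of size at most
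$$
(t2^k)^{n/B}\,2^{(r-\eta)n}\le2^{(r-\eta/2)n}.
$$

The \emph{record} of the execution consists of $y$, the numbers $k_v$, and the description of each $a_{v,i}$. The number of possible records is at most
$$
2^N(k+1)^{tm}\,2^{(r-\eta/2)nM}.
$$
Two executions with the same record have the same vectors $a_{v,i}$, even if they use different local codes or visit the vertices in different orders. To see this, use induction along the first execution. The description of $a_{v,i}$ expresses it in terms of $y$ and of vectors $a_{u,i'}$ inserted earlier in that execution, and the same expression is valid in the second.

Thus each record that can occur determines a family $(a_{v,i})$ that does not depend on the local codes. The record occurs only if $a_{v,i}\in A_v$ for all $v$ and $i$. By (\ref{eq:prob}), the probability that some record occurs is at most
$$
2^{N+tm\log(2k+2)-\eta nM/2}\le2^{-N+tm\log(2k+2)}\le2^{-2m}\le2^{-m-1}.
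$$
Each full vertex accounts for $k$ insertions. If no record occurs, then $|F|\le4m/(\eta k)\le\eta\xi m$.
\end{proof}

\begin{lemma}\label{lem:truth}
Suppose that $|F|\le\eta\xi m$. Then $|T|\le\xi m$. Moreover, if $c\in C$ is within distance $\rho N$ of $y$, then $c(v)\in W_v$ for every $v\notin T$.
\end{lemma}
\begin{proof}
If $F$ is empty, so is $T$. Otherwise suppose that Step 2 reaches a set $T'$ of size $2|F|\le\xi m$, and put $\alpha_i=|T'\cap V_i|/m\le\xi$. Count the pairs $(e,\{u,v\})$ in which $u,v$ are distinct vertices of $e\cap T'$. Each of the $|F|$ added vertices forms at least $rn/4$ such pairs with vertices that preceded it. By (\ref{eq:pair}),
$$
\frac{rn|F|}4\le(\xi+\epsilon)N\sum_{i<j}\frac{\alpha_i+\alpha_j}2=(\xi+\epsilon)(t-1)n|F|<\frac{rn|F|}5,
$$
a contradiction. Hence $|T|\le2|F|\le\xi m$.

Let $S=\{v:c(v)\notin W_v\}$. For $v\in S$ let $\ell_v=|E(v)\cap E[S]|$, and let $j_v$ be the number of these $\ell_v$ edges on which $c$ and $y$ differ. Every bundle at $v$ that has a vertex outside $S$ is confirmed for $c(v)$. If $v\in S\setminus F$, then $c(v)$ is not admissible, because Step 1 has ended. Since $L$ is monotone,
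\begin{equation}\label{eq:stuck}
\ell_v\ge L(\ell_v,j_v)>(r-\eta)n\qquad\text{for }v\in S\setminus F .
\end{equation}
We have $\sum_{v\in S}\ell_v=t|E[S]|$ and $\sum_{v\in S}j_v\le t\rho N$. Superadditivity of $L$ and Lemma~\ref{lem:entropy} give
$$
(r-\eta)n(|S|-|F|)\le\sum_{v\in S}L(\ell_v,j_v)\le t\,L(|E[S]|,\rho N)\le(r-2\eta)n|S| .
$$
Therefore $|S|\le|F|/\eta\le\xi m$.

Finally let $S'=S\setminus T$. By (\ref{eq:stuck}), each $v\in S'$ has more than $rn/2$ edges in $E[S]$. Fewer than $rn/4$ of them meet $T$, so more than $rn/4$ lie in $E[S']$. By (\ref{eq:span}),
$$
\frac r4\,n|S'|\le t|E[S']|\le(\xi+\epsilon)\,n|S'| .
$$
As $\xi+\epsilon<r/4$, the set $S'$ is empty.
\end{proof}

\begin{lemma}\label{lem:classes}
If $|T|\le\xi m$, then at most $\zeta N$ edges lie outside the large classes.
\end{lemma}
\begin{proof}
A vertex $v$ has at most $2^k$ cells, since each edge at $v$ defines a linear functional on $W_v$. Call an edge \emph{good} if its vertices in $V_1$ and $V_2$ are outside $T$ and both of its cells have at least $\beta n$ edges. The number of edges that are not good is at most $(\xi+2^{k+1}\beta)N\le\zeta N/2$.

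Let $K$ be a class of size $\kappa N$, where $\kappa<\gamma$. Cells at different vertices of one part are disjoint. So in each of $V_1,V_2$, at most $\kappa m/\beta$ vertices have a cell of size at least $\beta n$ inside $K$. By (\ref{eq:pair}), the number of good edges in $K$ is at most
$$
\Big(\frac{\kappa^2}{\beta^2}+\frac{\epsilon\kappa}\beta\Big)N\le\Big(\frac\gamma{\beta^2}+\frac\epsilon\beta\Big)|K|\le\frac\zeta2|K| .
$$
The classes that are not large therefore contain at most $\zeta N/2$ good edges in all.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
With probability at least $1-2^{-m}$, the conclusions of Proposition~\ref{prop:dist} and Lemma~\ref{lem:count} both hold. Let $c\in C$ be within distance $\rho N$ of $y$. It is the only such codeword, because $d(C)>\omega N\ge2\rho N$ by (\ref{eq:compare}). By Lemma~\ref{lem:truth}, $c$ is constant on every cell, and hence on every class. One of the assignments tried in Step 3 therefore agrees with $c$ on all the large classes. By Lemma~\ref{lem:classes} it leaves at most $\zeta N$ erasures, and Algorithm I returns $c$.

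In Step 1 a vertex is examined by exhaustive search, in time independent of $m$. It has to be examined again only after an insertion at that vertex or at a neighbor, and there are at most $ktm$ insertions. Step 2 and the computation of the classes are graph searches. Algorithm I is run at most $2^{1/\gamma}$ times. The total time is $O(N)$.
\end{proof}

For $R\ge1-h(p_t)$, formula (\ref{eq:closed}) shows that the radius in Theorem~\ref{thm:random} is exactly $t^{-t/(t-1)}$ times the distance guaranteed by that theorem. For bipartite graphs this is one quarter. At every rate, Proposition~\ref{prop:upper}(b) shows that the radius is asymptotically at least $K_tt^{-t/(t-1)}$ times the actual minimum distance. It always exceeds the designed distance for small $\alpha$, by (\ref{eq:compare}), and as $R\to1$ the ratio grows like $(\log\frac1{1-R})^{t/(t-1)}$.

\medskip\noindent{\em Example.} Let $R=1/2$. In the limit $\alpha,\epsilon\to0$ and $\delta_1\to h^{-1}(r)$ we obtain the following fractions of $N$.

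\begin{center}
\begin{tabular}{llll}
&$t=2$&$t=3$&$t=4$\\
designed distance&0.00174&0.00386&0.00442\\
ensemble distance $\theta_t(1-R)$&0.0949&0.110&0.110\\
radius of \cite{ST} (list decoding)&0.00174&&\\
radius of \cite{BMZ}&&0.00065&0.00068\\
radius of Theorem \ref{thm:half}&0.00087&0.00193&0.00221\\
radius of Theorem \ref{thm:random}&0.0237&0.0212&0.0165
\end{tabular}
\end{center}

\noindent The comparison is within the family of hypergraph codes. Multilevel concatenated codes can be list decoded in polynomial time up to the Blokh--Zyablov bound \cite{GR}, which is about $0.04$ at this rate.

\medskip
We do not know whether codes in $\cC_3^*(t,H)$ can be decoded in polynomial time up to half their actual distance. Above $\theta_t(r)$, errors can be spread over a set $E[S]$ so that an average vertex of $S$ has more possible error patterns than syndromes, even if it is told all the bits outside $E[S]$. This suggests, but does not prove, that such a decoder cannot work one vertex at a time. It is also open whether Theorem~\ref{thm:random} holds without parallel edges.

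\end{document}
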